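\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\NSW}{\mathsf{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\one}{\mathbf{1}}

\title{A $(6+\eps)$-approximation for Nash social welfare with subadditive
valuations, and a lower bound above $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $(6+\eps)$-approximation algorithm for Nash social welfare
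with subadditive valuations, using polynomial time and demand queries. This
improves the factor of $375{,}000$ due to Dobzinski, Li, Rubinstein and
Vondr\'ak. For XOS valuations the same method gives a factor of $3.35$. We also
prove that any factor below $e^{2/e}\simeq 2.087$ for subadditive valuations
requires $2^{\Omega(\sqrt m)}$ demand queries, where $m$ is the number of items.
Hence the factor $2$, which is tight for utilitarian welfare, cannot be achieved
for Nash social welfare.
\end{abstract}

\section{Introduction}

An instance of the Nash social welfare (NSW) problem consists of a set $\cA$ of
$n$ agents, a set $\cI$ of $m$ indivisible items, and a valuation
$v_i:2^{\cI}\to\RR_{\ge0}$ for each agent. The task is to choose disjoint
bundles $(S_i)_{i\in\cA}$ that maximize
\[
 \NSW(S_1,\ldots,S_n)=\Big(\prod_{i\in\cA}v_i(S_i)\Big)^{1/n}.
\]
We write $\OPT$ for the maximum, and call an allocation
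\emph{$\alpha$-approximate} if its value is at least $\OPT/\alpha$.

The geometric mean is a standard compromise between efficiency and fairness. It
rewards large total value, but it vanishes as soon as one agent gets nothing.
This second feature is the main difficulty for randomized algorithms. For
\emph{utilitarian welfare}, $\sum_i v_i(S_i)$, it is enough to serve each agent
well half of the time. For NSW we have to control the lower tail of every
agent's value. This paper asks how much that costs when the valuations are only
assumed to be subadditive.

\subsection{Preliminaries}

\paragraph{Classes of valuation functions.}
All valuations are monotone and satisfy $v(\emptyset)=0$. We write $v(j)$ for
$v(\{j\})$, and $p(S)=\sum_{j\in S}p_j$ for a vector $p$. A valuation is
\emph{additive} if it has the form $a(S)$ for a nonnegative vector $a$, and
\emph{XOS} if it is a pointwise maximum of additive valuations. It is
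\emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. The XOS class
contains the submodular valuations and is contained in the subadditive class.

\paragraph{Oracle access.}
A \emph{value query} asks for $v(S)$. A \emph{demand query} specifies prices
$p\ge0$ and asks for a \emph{demand set}, that is, a set maximizing the
\emph{utility} $v(S)-p(S)$. We allow both kinds, since value queries can be
simulated by polynomially many demand queries \cite{BN09}. We can restrict a
demand query to a subset of the items by giving the other items prohibitive
prices. We never use an \emph{XOS oracle}, which would return an additive
function attaining the maximum at a given set. Logarithms are natural.

\subsection{Prior work}

For additive valuations, the first constant factor is due to Cole and Gkatzelis
\cite{CG15}. The factor $e^{1/e}+\eps$ of Barman, Krishnamurthy and Vaish
\cite{BKV18} was recently improved by Viswanathan \cite{Vis26}. For submodular
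valuations, a line of work combining matchings with relaxations or local search
\cite{GKK20,GHV21,LV21,GHLVV23} reached $4+\eps$, and Bei et al.\ \cite{BFHLZ26}
obtained $3.56+\eps$ from a configuration LP.

For XOS and subadditive valuations, polynomially many value queries give only a
factor close to $n$ \cite{BBKS20}. Barman et al.\ \cite{BKKN24} obtained
$O(n^{53/54})$ for XOS valuations with demand and XOS queries. Dobzinski, Li,
Rubinstein and Vondr\'ak \cite{DLRV24} then gave the first constant factor for
subadditive valuations with demand queries. Their constant is $375{,}000$, and
they raise the question of reducing it to a practical one. Chen et al.\
\cite{CFHLZ26} recently treated agents with unequal weights. For equal weights,
their theorem gives an unspecified constant. They also report an
$O(1)$-approximation for XOS valuations with demand and XOS queries, due to
Kulkarni, Murhekar, Rivkin and Khuller; we have not seen that paper. Both
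\cite{DLRV24} and \cite{CFHLZ26} run Feige's rounding procedure \cite{Fei09}
repeatedly and divide the items at random among the runs.

On the negative side, beating $e/(e-1)$ for XOS valuations takes exponentially
many queries \cite{BKKN24}. For subadditive valuations the best lower bound we
know of is $2$. As noted in \cite{CFHLZ26}, it follows from the communication
lower bound of Ezra et al.\ \cite{EFNTW19}. For utilitarian welfare, the factor
$2$ is achievable \cite{Fei09}.

\subsection{Our results and techniques}

\paragraph{Theorem.} (informal)
\emph{With polynomial time and demand queries, Nash social welfare can be
approximated within $6+\eps$ for subadditive valuations, and within $3.35$ for
XOS valuations.}

\medskip
The natural target would be $2+\eps$, matching both the known lower bound and
the utilitarian problem. We show that this target is impossible.

\paragraph{Theorem.} (informal)
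\emph{For subadditive valuations, any approximation factor below
$e^{2/e}\simeq2.087$ requires $2^{\Omega(\sqrt m)}$ demand queries.}

\medskip
The best factor achievable with demand queries therefore lies between $e^{2/e}$
and $6$. We do not determine it.

The algorithm is based on splitting the value of a demand set into its price and
its utility. The price is robust: every subset of a demand set is worth at least
its own price, a property used by Dobzinski \cite{Dob07}. The utility is fragile
and may disappear when a few items are lost. Both parts are handled by a single
lottery, in which agents place tickets on items and each item is awarded with
probability proportional to the tickets, as in Kelly's mechanism \cite{Kel97}.

An agent places two kinds of tickets on her demand set. A \emph{constant} number
of tickets per item protects a share of the price. To protect the utility, she
adds $M$ independent \emph{copies} of the random vector of all tickets in the
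lottery. The true competition and the $M$ copies are then exchangeable, and in
all but one of the $M+1$ resulting scenarios she keeps half of her value. In the
remaining scenario she falls back on what the constant tickets won. The lower
tail is thus governed by an additive function, and a variance bound replaces the
subadditive concentration inequality of \cite{DLRV24}.

Bidding a copy of the competition is a known idea. It is behind Feige's rounding
\cite{Fei09} and appears in \cite{FFGL13,CC23}. Christodoulou, Sgouritsa and
Tang \cite{CST15} use it for the proportional mechanism, and Seddighin and
Seddighin \cite{SS25} modify Feige's rounding to raise its success probability.
Generating the copies by a subcritical recursion follows \cite{Fei09} and the
score generator of MacRury et al.\ \cite{MNP26}, where the highest score wins.
What we add is the combination of copies with constant tickets, the resulting
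bound on the expected logarithm of an agent's value, and a price process that
charges each agent for the tickets she needs.

The factor $6$ arises as $1+2+3$. We lose $1$ for the items reserved by an
initial matching, $2$ for the utility, and $3$ for the price.

\paragraph{Paper organization.}
Section~\ref{sec:reduction} reduces the problem to the choice of a bidding rule.
Section~\ref{sec:subadditive} gives bidding rules for subadditive and XOS
valuations, and Section~\ref{sec:lower} proves the lower bound. The appendices
contain the analysis of the price process (Appendix~\ref{app:prices}), the
rematching lemma (Appendix~\ref{app:rematching}) and the variance bound
(Appendix~\ref{app:variance}).

\section{Optimizing NSW via prices and a recursive lottery}
\label{sec:reduction}

A \emph{bid} is a triple $(S,M,\kappa)$, where $S$ is a set of items, $M\ge0$ is
an integer and $\kappa>0$. It stands for $\kappa$ constant tickets and $M$
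copies on every item of $S$. Its \emph{cost} at prices $p$ is $(M+\kappa)p(S)$.
To describe what a bid achieves, let $\delta(w)=\frac1{25}+\frac29w$, and for
$V,Z>0$ define
\begin{equation}\label{eq:Phi}
 \Phi(V,Z,M,\kappa)=V\left[e^{\delta(1-y)}
 \left(\frac{V}{Zy}+2^{M+1}-2\right)\right]^{-1/(M+1)},
 \qquad y=\frac{\kappa}{\kappa+M+1}.
\end{equation}
Note that $\Phi$ is increasing in $\kappa$ and homogeneous of degree one in
$(V,Z)$. We call a nonnegative vector $a$ a \emph{minorant of $v$ on $S$} if
$a(S)>0$ and $a(R)\le v(R)$ for all $R\subseteq S$.

\begin{theorem}\label{thm:reduction}
Consider a class of subadditive valuations that is closed under scaling and
under deleting items. Suppose that the following is available, with rational
constants $u,c\in[1,3]$.
\begin{itemize}
\item {\bf Bidding Rule:} A polynomial-time map from $z>0$ to an integer $M$
with $0\le M<c/z$, with the following property. Let $v$ be in the class, and let
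$S$ be a demand set of $v$ at positive prices $p$, with $p(S)=z$ and
$v(S)\ge u+z$. Then there are $0<V\le v(S)$ and a minorant $a$ of $v$ on $S$
such that
\[
 \Phi\big(V,\,a(S),\,M,\,c/z-M\big)\ge1 .
\]
\end{itemize}
Then for every $\eps>0$ and $k\ge1$, a randomized algorithm finds a
$(1+u+c+\eps)$-approximate allocation for this class with probability at least
$1-2^{-k}$. Its running time and number of demand queries are polynomial in
$n,m,1/\eps$ and $k$.
\end{theorem}

The number $V$ and the minorant $a$ appear only in the analysis. We prove the
bound $1+u+c+O(\eps)$ for rational $\eps\le1/100$, which suffices after
rescaling $\eps$. The first and last phases of the algorithm are those of
\cite{GHV21,LV21,GHLVV23,DLRV24}.

\paragraph{NSW Algorithm Template.}
\begin{enumerate}
\item Compute a matching $\tau:\cA\to\cI$ maximizing $\prod_iv_i(\tau(i))$.
Reserve the items $\cH=\tau(\cA)$, and let $\cI'=\cI\setminus\cH$.
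\item Adjust prices on $\cI'$ for polynomially many rounds. In each round, every
agent who has positive value for $\cI'$ chooses a bid of cost at most $c+\eps$
using the Bidding Rule.
\item Let each of these agents use the bid from an independent, uniformly random
round. Run the recursive lottery to obtain disjoint bundles $T_i\subseteq\cI'$.
The other agents get $T_i=\emptyset$.
\item Compute a bijection $\sigma:\cA\to\cH$ maximizing
$\prod_iv_i(T_i\cup\{\sigma(i)\})$, and give $T_i\cup\{\sigma(i)\}$ to agent $i$.
\end{enumerate}

\subsection{Initial Matching}

We may assume $\OPT>0$. By subadditivity, each bundle of an optimal allocation
contains an item of positive value to its owner. So $v_i(\tau(i))>0$ for all
$i$, and $\tau$ can be found as a maximum-weight matching with weights
$\log v_i(j)$. Define
\[
 \nu_i=\max_{j\in\cI'}v_i(j),\qquad \cA'=\{i\in\cA:\nu_i>0\},
\]
where $\nu_i=0$ if $\cI'$ is empty. Agents outside $\cA'$ have value $0$ for
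$\cI'$. The last phase will allow us to count every agent as receiving at least
$\nu_i$.

\subsection{Price Adjustment}

The second phase gives each agent a target value $\theta$ and a demand set at
prices $\theta p$. It is a standard t\^atonnement, and we prove the following
lemma in Appendix~\ref{app:prices}.

\begin{lemma}\label{lem:prices}
In polynomial time we can compute positive price vectors $p^1,\ldots,p^K$ on
$\cI'$ and, for all $i\in\cA'$ and $t\le K$, a target $\theta_i^t>0$ and a bid
$(S_i^t,M_i^t,\kappa_i^t)$, with the following properties.
\begin{enumerate}
\item[(a)] $S_i^t$ is a demand set of $v_i/\theta_i^t$ on $\cI'$ at prices
$p^t$, and its utility lies in $[u,u+\eps]$.
\item[(b)] For $z=p^t(S_i^t)$, the integer $M_i^t$ is the one given by the
Bidding Rule, and $\kappa_i^t\ge c/z-M_i^t$. Moreover $M_i^t\le4m/\eps$.
\item[(c)] For every $j\in\cI'$,
$\ \frac1K\sum_{t}\sum_{i\in\cA'}\one[j\in S_i^t]\,(M_i^t+\kappa_i^t)\le1-\eps$.
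\item[(d)] $\frac1K\sum_tp^t(\cI')\le(c+10\eps)n$.
\end{enumerate}
\end{lemma}

\subsection{Recursive Lottery}

For $i\in\cA'$, let $\mathcal D_i$ be the distribution of the bid
$(S_i^t,M_i^t,\kappa_i^t)$ for a uniformly random $t$. Tickets are generated by
Algorithm~\ref{alg:tickets}.

\begin{algorithm}[htbp]
\caption{\bf Generating tickets}\label{alg:tickets}
\begin{algorithmic}[1]
\Procedure{Tickets}{$J$}
 \State If $J=\emptyset$, return the empty vector
 \For{each $i\in\cA'$ independently}
  \State Draw a fresh bid $(S,M,\kappa)$ from $\mathcal D_i$
  \State Obtain $P^1,\ldots,P^M$ from $M$ independent calls to
         \textsc{Tickets}$(J\cap S)$
  \State Set $b_{ij}\gets\kappa+\sum_{r=1}^MP^r_j$ for $j\in J\cap S$, and
         $b_{ij}\gets0$ for $j\in J\setminus S$
 \EndFor
 \State Return the vector $P$ given by $P_j=\sum_{i\in\cA'}b_{ij}$ for $j\in J$
\EndProcedure
\end{algorithmic}
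\end{algorithm}

The lottery calls \textsc{Tickets}$(\cI')$ once. The bids drawn in this top-level
call are the agents' actual bids. Using the values $b_{ij}$ and $P_j$ of this
call, each item $j$ with $P_j>0$ is given, independently, to agent $i$ with
probability $b_{ij}/P_j$. We let $T_i$ be the set won by agent $i$.

\begin{lemma}\label{lem:tickets}
The expected number of calls with a nonempty argument is at most $m/\eps$. The
output $P$ of \textsc{Tickets}$(\cI')$ satisfies $\E[P_j]\le1$ for all $j$. The
output of \textsc{Tickets}$(J)$ is distributed as the restriction of $P$ to $J$.
\end{lemma}

\begin{proof}
Fix an item $j$. For $(S_i,M_i,\kappa_i)\sim\mathcal D_i$, put
\[
 \alpha_j=\sum_{i\in\cA'}\E\big[\one[j\in S_i]M_i\big],\qquad
 \beta_j=\sum_{i\in\cA'}\E\big[\one[j\in S_i]\kappa_i\big].
\]
By Lemma~\ref{lem:prices}(c), $\alpha_j+\beta_j\le1-\eps$. The calls whose
argument contains $j$ form a branching process with mean offspring $\alpha_j$,
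so their expected number is $1/(1-\alpha_j)\le1/\eps$. The value $P_j$ is the
sum of the constant tickets placed on $j$ in all these calls. Hence
$\E[P_j]=\beta_j/(1-\alpha_j)\le1$.

For the last statement, draw the bids in advance at all nodes of an infinite
tree whose children are indexed by pairs $(i,r)$. The value returned for $j$ is
a function of these bids, and this function is the same for every $J$
containing $j$.
\end{proof}

The lottery will leave us with a sum of independent variables. To handle it we
use the following inequality, proved in Appendix~\ref{app:variance}.

\begin{lemma}\label{lem:variance}
Let $\nu>0$ and $w\ge0$. If a bounded random variable $X\ge\nu$ satisfies
$\Var(X)\le w\nu\,\E[X]$, then $\E[\log X]\ge\log\E[X]-\delta(w)$.
\end{lemma}

We can now prove the main lemma.

\begin{lemma}\label{lem:lottery}
Condition on the actual bid $(S,M,\kappa)$ of an agent $i\in\cA'$. For every
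$0<V\le v_i(S)$ and every minorant $a$ of $v_i$ on $S$,
\[
 \E\big[\log\max\{v_i(T_i),\nu_i\}\big]\ge\log\Phi(V,a(S),M,\kappa).
\]
\end{lemma}

\begin{proof}
Write $v=v_i$, $\nu=\nu_i$, $Z=a(S)$ and $B=2^{M+1}-2$. All vectors are
restricted to $S$. Note that $a_j\le v(j)\le\nu$ for $j\in S$.

\emph{Step 1: exchangeable scenarios.}
Let $P^1,\ldots,P^M$ be the copies used by agent $i$ in the top-level call, and
let $Q=\sum_{i'\ne i}b_{i'}$ be the tickets of the other agents. Let $P^0$ be
the sum of $Q$ and a ticket vector of agent $i$ generated independently from a
fresh bid. Then $P^0\ge Q$. By Lemma~\ref{lem:tickets}, the vectors
$P^0,\ldots,P^M$ are independent and identically distributed, and each
coordinate has mean at most $1$. Put $D_j=\kappa+\sum_{r=0}^MP_j^r$. Given all
these vectors, agent $i$ wins the items $j\in S$ independently, with
probabilities
\[
 \frac{D_j-P^0_j}{D_j-P^0_j+Q_j}\ \ge\ 1-\frac{P_j^0}{D_j}.
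\]

Color the items of $S$ independently: item $j$ gets color $r\in\{0,\ldots,M\}$
with probability $P_j^r/D_j$, and color $*$ with probability $y_j:=\kappa/D_j$.
Let $R_r$ be the set of items whose color is \emph{not} $r$, and let $R_*$ be
the set of items of color $*$. We can couple the coloring with the lottery so
that $T_i\supseteq R_0$. The sets $R_0,\ldots,R_M$ have the same distribution,
each of them contains $R_*$, and any two of them cover $S$. So the variables
\[
 X_r=\max\{v(R_r),\nu\},\qquad X=\max\{a(R_*),\nu\}
\]
satisfy $X_r\ge X$ for all $r$, and $X_r+X_s\ge V$ for $r\ne s$.

\emph{Step 2: the product over the scenarios.}
We claim that for every outcome,
\begin{equation}\label{eq:product}
 \frac{V^{M+1}}{X_0X_1\cdots X_M}\le\frac VX+B .
\end{equation}
Let $\xi=\min_rX_r/V$. If $\xi\le\frac12$, the other $M$ factors are at least
$(1-\xi)V$, so the left-hand side is at most $\xi^{-1}(1-\xi)^{-M}$. The convex
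function $(1-\xi)^{-M}$ agrees with $1+B\xi$ at $0$ and at $\frac12$, so it is
at most $1+B\xi$ in between. If $\xi>\frac12$, the left-hand side is at most
$\xi^{-1}2^M\le\xi^{-1}(1+B\xi)$. In both cases we get the bound
$1/\xi+B\le V/X+B$. Taking logarithms and expectations in \eqref{eq:product},
\begin{equation}\label{eq:sym}
 \E[\log X_0]\ge\log V-\frac1{M+1}\,\E\Big[\log\Big(\frac VX+B\Big)\Big].
\end{equation}

\emph{Step 3: the randomness of the colors.}
Condition on $\mathbf P=(P^0,\ldots,P^M)$. Then $a(R_*)$ has mean
$\mu=\sum_{j\in S}a_jy_j>0$. Its variance is
\[
 \sum_{j\in S}a_j^2y_j(1-y_j)\le\nu\Big(\mu-\sum_{j\in S}a_jy_j^2\Big)
 \le\nu\mu\Big(1-\frac\mu Z\Big),
\]
by the Cauchy--Schwarz inequality. The variable $X$ is a $1$-Lipschitz function
of $a(R_*)$, so its variance obeys the same bound. Its mean $\hat\mu$ is at
least $\mu$. Lemma~\ref{lem:variance} therefore applies with $w=1-\mu/Z$.
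Together with Jensen's inequality for $\log(V+BX)$, it gives
\begin{align*}
 \E\Big[\log\Big(\frac VX+B\Big)\,\Big|\,\mathbf P\Big]
 &\le\log(V+B\hat\mu)-\log\hat\mu+\delta\Big(1-\frac\mu Z\Big)\\
 &\le\log\Big(\frac V\mu+B\Big)+\delta\Big(1-\frac\mu Z\Big).
\end{align*}

\emph{Step 4: the randomness of the tickets.}
Let $y=\kappa/(\kappa+M+1)$. We have $\E[1/y_j]=\E[D_j]/\kappa\le1/y$. By
convexity of $1/x$,
\[
 \E\Big[\frac1\mu\Big]\le\frac1Z\sum_{j\in S}\frac{a_j}Z\,
 \E\Big[\frac1{y_j}\Big]\le\frac1{Zy},
 \qquad\text{and hence}\qquad \E[\mu]\ge Zy .
\]
Since $\log$ is concave and $\delta$ is affine and increasing, we obtain
\[
 \E\Big[\log\Big(\frac VX+B\Big)\Big]\le\log\Big(\frac V{Zy}+B\Big)+\delta(1-y).
\]
Substituting this into \eqref{eq:sym} and using $T_i\supseteq R_0$ proves the
lemma.
\end{proof}

\subsection{Rematching and finishing the analysis}

The following is the rematching lemma of \cite{DLRV24}. A proof is included in
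Appendix~\ref{app:rematching}.

\begin{lemma}[rematching]\label{lem:rematching}
For every bijection $\pi:\cA\to\cH$ and all numbers $W_i\ge0$, there is a
bijection $\rho:\cA\to\cH$ with
\[
 \prod_{i\in\cA}\max\{W_i,v_i(\rho(i))\}\ge
 \prod_{i\in\cA}\max\{W_i,\nu_i,v_i(\pi(i))\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $(S_i^*)$ be an optimal allocation and let $h_i=|S_i^*\cap\cH|$, so that
$\sum_ih_i\le n$. If $h_i>0$, let $\pi(i)$ be the item of $S_i^*\cap\cH$ that
agent $i$ values most. Extend $\pi$ to a bijection $\cA\to\cH$, and put
\[
 Y_i=\max\{v_i(T_i),\nu_i,v_i(\pi(i))\}.
\]
By Lemma~\ref{lem:rematching}, monotonicity and the choice of $\sigma$, the
value $\NSW$ of our allocation is at least $(\prod_iY_i)^{1/n}$.

Let $\theta_i^t=0$ for $i\notin\cA'$, and let
$\lambda_i^t=\max\{\theta_i^t,v_i(\pi(i))\}$. Suppose that an agent $i\in\cA'$
uses her bid from round $t$. By Lemma~\ref{lem:prices}(a,b), the Bidding Rule
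applies to $v_i/\theta_i^t$. Since $\Phi$ is homogeneous and increasing in
$\kappa$, Lemma~\ref{lem:lottery} shows that the conditional expectation of
$\log\max\{v_i(T_i),\nu_i\}$ is at least $\log\theta_i^t$. Also,
$Y_i\ge v_i(\pi(i))$ always holds. Hence, for every $i\in\cA$,
\[
 \E[\log Y_i]\ge\frac1K\sum_{t=1}^K\log\lambda_i^t .
\]

On the other hand, subadditivity and Lemma~\ref{lem:prices}(a) give, for every
$t$,
\begin{align*}
 v_i(S_i^*)&\le h_i\,v_i(\pi(i))+\theta_i^t\big(u+\eps+p^t(S_i^*\cap\cI')\big)\\
 &\le\lambda_i^t\big(h_i+u+\eps+p^t(S_i^*\cap\cI')\big).
\end{align*}
In particular $\lambda_i^t>0$. The sets $S_i^*$ are disjoint, so the concavity
of $\log$ and Lemma~\ref{lem:prices}(d) yield
\[
 \E\Big[\log\frac{\OPT}{\NSW}\Big]
 \le\frac1{nK}\sum_{i,t}\log\big(h_i+u+\eps+p^t(S_i^*\cap\cI')\big)
 \le\log C,
\]
where $C=1+u+c+11\eps$.

The variable $\log(\OPT/\NSW)$ is nonnegative, and $\log C<2$. By Markov's
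inequality, a run is $Ce^{\eps}$-approximate with probability at least $\eps/3$.
We abort a run once it has made more than $6m/\eps^2$ calls with a nonempty
argument. By Lemma~\ref{lem:tickets}, this happens with probability at most
$\eps/6$. So each run takes polynomial time and succeeds with probability at
least $\eps/6$. We return the best of $\lceil6k/\eps\rceil$ independent runs.
\end{proof}

\section{Nash social welfare with subadditive valuations}
\label{sec:subadditive}

It remains to supply the Bidding Rule. An expensive demand set needs only
constant tickets, while a cheap one can afford many copies. We will use the
estimates $e^{\delta(0)}<1.041$ and $e^{\delta(1)}=e^{59/225}<1.3$.

\begin{theorem}\label{thm:subadditive}
For every $\eps>0$, there is a randomized $(6+\eps)$-approximation algorithm for
Nash social welfare with subadditive valuations. Its running time and number of
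demand queries are polynomial in $n$, $m$ and $1/\eps$.
\end{theorem}

\begin{proof}
We give a Bidding Rule with $u=2$ and $c=3$. Let $S$ be a demand set at prices
$p$, with $p(S)=z$ and $v(S)\ge2+z$. For $R\subseteq S$, comparing the utilities
of $S$ and $S\setminus R$ gives
\[
 p(R)\le v(S)-v(S\setminus R)\le v(R).
\]
So $p$ is a minorant of $v$ on $S$. We take $a=p$ and $V=2+z$.

For $\kappa=3/z-M$, the parameter $y$ in \eqref{eq:Phi} equals $(3-Mz)/(3+z)$.
The requirement $\Phi\ge1$ becomes
\begin{equation}\label{eq:need}
 e^{\delta(w)}F_M(z)\le1,
\end{equation}
where
\[
 w=\frac{(M+1)z}{3+z}\le1,\qquad
 F_M(z)=\frac{3+z}{z(3-Mz)(2+z)^M}+\frac{2^{M+1}-2}{(2+z)^{M+1}} .
\]
As $e^{\delta(w)}<1.3$, the inequality $F_M(z)\le0.769$ is always sufficient.

For $M\ge1$, the function $F_M$ is convex on $(0,3/M)$. Indeed, its second term
is convex, and its first term is the product of the log-convex functions
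$1+\frac1{2+z}$, $\frac1z$, $\frac1{3-Mz}$ and $(2+z)^{-(M-1)}$. We choose $M$
according to four ranges of $z$.

\emph{Case $z>2$.} Take $M=0$, so that $F_0(z)=\frac1z+\frac13$. For $z\ge3$
this is at most $\frac23$. For $2<z<3$ we have $F_0(z)\le\frac56$ and
$e^{\delta(w)}\le e^{\delta(1/2)}<\frac65$.

\emph{Case $\frac65<z\le2$.} Take $M=1$. Then $w\le\frac45$, so
$e^{\delta(w)}\le e^{49/225}<1.244$. At the endpoints,
\[
 F_1(\tfrac65)=\tfrac{175}{288}+\tfrac{25}{128}<0.803,\qquad F_1(2)=\tfrac34 .
\]
Since $1.244\cdot0.803<1$, convexity gives \eqref{eq:need}.

\emph{Case $\frac34<z\le\frac65$.} Take $M=2$. At the endpoints,
\[
 F_2(\tfrac34)=\tfrac{160}{363}+\tfrac{384}{1331}<0.73,\qquad
 F_2(\tfrac65)=\tfrac{875}{1536}+\tfrac{375}{2048}<0.753,
\]
and convexity gives \eqref{eq:need} again.

\emph{Case $z\le\frac34$.} Take $M=\lfloor3/z\rfloor-1\ge3$, so that
$1\le\kappa<2$. Using $z=3/(M+\kappa)$, we get
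\[
 \frac{3+z}{z(3-Mz)}=\frac13\Big(\kappa+2M+1+\frac{M(M+1)}\kappa\Big)
 \le\frac{(M+1)(M+2)}3\le\frac56\cdot2^M .
\]
The first inequality holds because the middle expression is decreasing in
$\kappa$ on $[1,2]$. Let $x=z/2$, which exceeds $\frac3{2(M+2)}$. Then
$(M-1)x\ge0.6$, $Mx\ge0.9$ and $(M+1)x\ge1.2$. The first three terms of the
binomial expansion give $(1+x)^M\ge2.17$ and $(1+x)^{M+1}\ge2.74$. Therefore
\[
 F_M(z)\le\frac{5}{6(1+x)^M}+\frac1{(1+x)^{M+1}}
 \le\frac5{6\cdot2.17}+\frac1{2.74}<0.75 .
\]

In every case $M<3/z$ and \eqref{eq:need} holds. Theorem~\ref{thm:reduction} now
gives the factor $1+2+3+\eps$.
\end{proof}

For XOS valuations there is a minorant that captures the entire value of $S$,
and no copies are needed.

\begin{theorem}\label{thm:xos}
There is a randomized $3.35$-approximation algorithm for Nash social welfare
with XOS valuations, using polynomial time and demand queries.
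\end{theorem}

\begin{proof}
Let $u=1.041$, $c=1.3$, and $M=0$ for every $z$. Let $a$ be an additive function
in the XOS representation of $v$ with $a(S)=v(S)$, and let $V=v(S)\ge u+z$. Here
$y=c/(c+z)$, so $zy=c(1-y)$. By convexity of $e^{\delta(\cdot)}$,
\[
 Vy\ge uy+c(1-y)\ge y\,e^{\delta(0)}+(1-y)\,e^{\delta(1)}\ge e^{\delta(1-y)} .
\]
Hence $\Phi=Vy\,e^{-\delta(1-y)}\ge1$. Theorem~\ref{thm:reduction} gives the
factor $3.341+\eps$.
\end{proof}

\section{A lower bound for demand queries}
\label{sec:lower}

Here we show that, in the demand query model, Nash social welfare is strictly
harder to approximate than utilitarian welfare.

\begin{theorem}\label{thm:lower}
For every $\alpha<e^{2/e}$ there are $n$ and $\gamma>0$ such that the following
holds for infinitely many $m$. For every randomized algorithm that makes at most
$e^{\gamma\sqrt m}$ value and demand queries, there is a subadditive instance
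with $n$ agents and $m$ items on which the algorithm finds an
$\alpha$-approximate allocation with probability at most $e^{-\gamma\sqrt m}$.
\end{theorem}

The construction combines two known devices. The first consists of pairwise
intersecting sets that double an agent's value, as in the factor $2$ examples
for utilitarian welfare \cite{DNS10,Fei09}. The second is a planted set that is
never demanded because smaller or larger sets are more attractive, as in
\cite{BDO12}. In our instance the intersecting sets are very small. They appear
to offer every agent value $2$ almost for free, although only one agent can
actually receive one. This hides a planted bundle of value close to $e$ for
each agent.

\subsection{The construction}

Choose $\eps\in(0,\frac1{10}]$ and $n\ge32/\eps^2$ such that
$(1-\eps)^2\,2^{-1/n}e^{2/e}>\alpha$. Let $N>n$ be a sufficiently large prime,
and put
\[
 \cI=\ZZ_N^2,\qquad m=N^2,\qquad k=\frac mn,\qquad \lambda=\frac{e-2}k .
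\]
The \emph{lines of agent} $i\in\{1,\ldots,n\}$ are the $N$ disjoint sets
$\{(x,ix+b):x\in\ZZ_N\}$ for $b\in\ZZ_N$. Any two lines of different agents
intersect. Assign every item independently to a uniformly random agent, and let
$B_i$ be the set assigned to agent $i$. For $S\ne\emptyset$ define
\begin{align*}
 f_i(S)&=\max\big\{1+\one[S\text{ contains a line of }i],\ \lambda|S|\big\},\\
 g_i(S)&=(1-\eps)\big(1+\one[B_i\subseteq S]+\lambda|S\cap B_i|\big),\\
 v_i(S)&=\max\{f_i(S),g_i(S)\},
\end{align*}
and let all three functions vanish on $\emptyset$. A monotone function with
values in $\{1,2\}$ on nonempty sets is subadditive, and subadditivity is
preserved by sums and maxima. So $f_i$ and $v_i$ are subadditive valuations.
Demand oracles return the lexicographically first demand set.

We say that an event is \emph{likely} if it fails with probability
$e^{-\Omega(N)}$, where the implied constant depends only on $\eps$ and $n$. By
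Chernoff bounds, it is likely that $(1-\eps)k\le|B_i|\le(1+\eps)k$ for all $i$.
In that case,
\begin{equation}\label{eq:g}
 g_i(S)\le e\ \text{ for all }S,\qquad\text{and}\qquad
 g_i(B_i)\ge(1-\eps)^2e .
\end{equation}

\begin{lemma}\label{lem:base}
Every allocation has Nash social welfare at most $2^{1/n}e^{1-2/e}$ with respect
to $f_1,\ldots,f_n$.
\end{lemma}

\begin{proof}
At most one agent receives one of her lines. Also, $\log\max\{1,x\}\le x/e$ for
all $x\ge0$. So the logarithm of the Nash social welfare is at most
\[
 \frac{\log2}n+\frac{\lambda m}{en}=\frac{\log2}n+1-\frac2e . \qedhere
\]
\end{proof}

\subsection{The planted bundles are hidden}

\begin{lemma}\label{lem:hidden}
Fix an agent $i$. For each fixed set $S$, it is likely that $v_i(S)=f_i(S)$. For
each fixed price vector $p\ge0$, it is likely that $v_i$ and $f_i$ have the same
demand sets.
\end{lemma}

\begin{proof}
We drop the index $i$, and assume the likely bounds on $|B|$ and \eqref{eq:g}.
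Note that $4(e-2)>e$ and $\lambda k<1$.

Consider a nonempty set $S$. If $|S|\ge4k$, then $f(S)>e\ge g(S)$. Otherwise
$\E|S\cap B|\le4k/n\le\eps k/2$, so it is likely that $|S\cap B|\le\eps k$. Then
$B\not\subseteq S$, and $g(S)\le(1-\eps)(1+\eps)\le f(S)$.

Now fix $p$, and let $U=\max_S(f(S)-p(S))\ge0$. It suffices to show that the
following event is likely:
\begin{equation}\label{eq:dominated}
 g(S)-p(S)<U\qquad\text{for all }S\ne\emptyset .
\end{equation}
Let $C=\{j:p_j\le(1-\eps/2)\lambda\}$ be the set of cheap items. If
$|C|\ge8k/\eps$, then $U\ge|C|\lambda\eps/2\ge4(e-2)>e$, and
\eqref{eq:dominated} holds.

So assume $|C|<8k/\eps$. Then $\E|C\cap B|\le\eps k/4$, and it is likely that
$|C\cap B|\le\eps k/2$. Items outside $C$ cost more than $(1-\eps)\lambda$, so
every set $R$ satisfies
\begin{equation}\label{eq:linear}
 (1-\eps)\lambda|R\cap B|-p(R)\le\lambda|C\cap B|\le\eps/2 .
\end{equation}

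Suppose first that $B\not\subseteq S$. Pick $j\in S$ and apply \eqref{eq:linear}
to $R=S\setminus\{j\}$. As $\lambda<\eps/2$ for large $N$,
\[
 g(S)-p(S)\le1-\eps+\lambda-p_j+\eps/2<1-p_j\le U .
\]

It remains to treat the sets $S\supseteq B$. If some line of the agent has price
at most $\eps$, then $U\ge2-\eps$. By \eqref{eq:linear},
$g(S)-p(S)\le2-2\eps+\eps/2<U$.

Otherwise each of the agent's $N$ disjoint lines $L$ satisfies
$\sum_{j\in L}\min\{p_j/\eps,1\}\ge1$. Then
$\sum_{j\in B}\min\{p_j/\eps,1\}$ is a sum of independent variables in $[0,1]$
with mean at least $N/n$. With probability at least $1-e^{-N/(8n)}$, it is at
least $N/(2n)$. For large $N$ this gives $p(B)\ge\eps N/(2n)>e$. Hence
$g(S)-p(S)<0\le U$ for all $S\supseteq B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $\gamma>0$ so that, for large $N$, the event \eqref{eq:g} and each event
in Lemma~\ref{lem:hidden} fail with probability at most $e^{-3\gamma N}$. Fix
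the random bits of the algorithm and run it on $(f_i)$. This determines at most
$e^{\gamma N}$ queries and an output $(S_i)$, none of which depend on the sets
$B_i$.

We apply a union bound. Except with probability
$(e^{\gamma N}+n+1)e^{-3\gamma N}\le e^{-\gamma N}$, the bounds \eqref{eq:g}
hold, all these queries have the same answers for $(v_i)$ as for $(f_i)$, and
$v_i(S_i)=f_i(S_i)$ for every $i$. In this event the algorithm also outputs
$(S_i)$ on the instance $(v_i)$. By \eqref{eq:g} and Lemma~\ref{lem:base},
\[
 \frac{\OPT}{\NSW(S_1,\ldots,S_n)}\ge\frac{(1-\eps)^2e}{2^{1/n}e^{1-2/e}}>\alpha .
\]
Averaging over the random bits, we find a choice of $(B_i)$ for which the
success probability is at most $e^{-\gamma N}=e^{-\gamma\sqrt m}$.
\end{proof}

\begin{thebibliography}{GHLVV23}
\small

\bibitem[BBKS20]{BBKS20} S.~Barman, U.~Bhaskar, A.~Krishna, and R.~G. Sundaram.
Tight approximation algorithms for $p$-mean welfare under subadditive
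valuations. ESA 2020.

\bibitem[BDO12]{BDO12} A.~Badanidiyuru, S.~Dobzinski, and S.~Oren.
Optimization with demand oracles. EC 2012.

\bibitem[BFHLZ26]{BFHLZ26} X.~Bei, Y.~Feng, Y.~Hu, S.~Li, and R.~Zhang.
Nash social welfare with submodular valuations: Approximation algorithms and
integrality gaps. 2026.

\bibitem[BKKN24]{BKKN24} S.~Barman, A.~Krishna, P.~Kulkarni, and S.~Narang.
Sublinear approximation algorithm for Nash social welfare with XOS valuations.
ITCS 2024.

\bibitem[BKV18]{BKV18} S.~Barman, S.~K. Krishnamurthy, and R.~Vaish.
Finding fair and efficient allocations. EC 2018.

\bibitem[BN09]{BN09} L.~Blumrosen and N.~Nisan.
On the computational power of demand queries. \emph{SIAM J. Comput.}, 2009.

\bibitem[CC23]{CC23} J.~Correa and A.~Cristi.
A constant factor prophet inequality for online combinatorial auctions.
STOC 2023.

\bibitem[CFHLZ26]{CFHLZ26} Y.~Chen, Y.~Feng, W.~Hu, S.~Li, and R.~Zhang.
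Santa Claus and weighted Nash social welfare with subadditive valuations.
arXiv:2611.05229, 2026.

\bibitem[CG15]{CG15} R.~Cole and V.~Gkatzelis.
Approximating the Nash social welfare with indivisible items. STOC 2015.

\bibitem[CST15]{CST15} G.~Christodoulou, A.~Sgouritsa, and B.~Tang.
On the efficiency of the proportional allocation mechanism for divisible
resources. arXiv:1507.07011, 2015.

\bibitem[DLRV24]{DLRV24} S.~Dobzinski, W.~Li, A.~Rubinstein, and J.~Vondr\'ak.
A constant factor approximation for Nash social welfare with subadditive
valuations. STOC 2024; arXiv:2309.04656.

\bibitem[DNS10]{DNS10} S.~Dobzinski, N.~Nisan, and M.~Schapira.
Approximation algorithms for combinatorial auctions with complement-free
bidders. \emph{Math. Oper. Res.}, 2010.

\bibitem[Dob07]{Dob07} S.~Dobzinski.
Two randomized mechanisms for combinatorial auctions. APPROX 2007.

\bibitem[EFN$^+$19]{EFNTW19} T.~Ezra, M.~Feldman, E.~Neyman, I.~Talgam-Cohen,
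and S.~M. Weinberg. Settling the communication complexity of combinatorial
auctions with two subadditive buyers. FOCS 2019.

\bibitem[Fei09]{Fei09} U.~Feige.
On maximizing welfare when utility functions are subadditive.
\emph{SIAM J. Comput.}, 2009.

\bibitem[FFGL13]{FFGL13} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier.
Simultaneous auctions are (almost) efficient. STOC 2013.

\bibitem[GHLVV23]{GHLVV23} J.~Garg, E.~Husi\'c, W.~Li, L.~A. V\'egh, and
J.~Vondr\'ak. Approximating Nash social welfare by matching and local search.
STOC 2023.

\bibitem[GHV21]{GHV21} J.~Garg, E.~Husi\'c, and L.~A. V\'egh.
Approximating Nash social welfare under Rado valuations. STOC 2021.

\bibitem[GKK20]{GKK20} J.~Garg, P.~Kulkarni, and R.~Kulkarni.
Approximating Nash social welfare under submodular valuations through
(un)matchings. SODA 2020.

\bibitem[Kel97]{Kel97} F.~Kelly.
Charging and rate control for elastic traffic.
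\emph{European Transactions on Telecommunications}, 1997.

\bibitem[LV21]{LV21} W.~Li and J.~Vondr\'ak.
A constant-factor approximation algorithm for Nash social welfare with
submodular valuations. FOCS 2021.

\bibitem[MNP$^+$26]{MNP26} C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla,
S.~M. Sundaram, and C.~Swamy. Efficient algorithms for online subadditive
combinatorial allocations. arXiv:2610.09050, 2026.

\bibitem[SS25]{SS25} M.~Seddighin and S.~Seddighin.
Beating the logarithmic barrier for the subadditive maximin share problem. 2025.

\bibitem[Vis26]{Vis26} V.~Viswanathan.
A better-than-$e^{1/e}$ approximation algorithm for Nash social welfare under
additive valuations. arXiv:2607.13340, 2026.

\bibitem[Zin03]{Zin03} M.~Zinkevich.
Online convex programming and generalized infinitesimal gradient ascent.
ICML 2003.

\end{thebibliography}

\appendix

\section{The price process}
\label{app:prices}

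Here we prove Lemma~\ref{lem:prices}. The analysis is the usual one for
projected online gradient ascent \cite{Zin03}. Set
\[
 L=\frac{4nm}\eps,\qquad \eta=\frac\eps{mL^2},\qquad
 K=\Big\lceil\frac{9n}{\eta\eps}\Big\rceil,\qquad \zeta=\frac\eps{9nm}.
\]
All prices will stay in the interval $[\eps/m,\,9n]$.

\subsection{Choosing the bids}

Fix prices $p$ in this interval and an agent $i\in\cA'$. Define
\[
 U(s)=\max_{S\subseteq\cI'}\big(s\,v_i(S)-p(S)\big).
\]
For $s>0$, one demand query at prices $p/s$ and one value query give $U(s)$ and
a maximizer. We have $U(0)=0$ and $U(s)\ge s\nu_i-9n$. Since
$v_i(\cI')\le m\nu_i$, increasing $s$ by $\eps/(m\nu_i)$ increases $U$ by at
most $\eps$.

We scan the positive multiples $s$ of $\eps/(m\nu_i)$ until $U(s)\ge u$. This
takes $O(nm/\eps)$ steps and ends with $U(s)\le u+\eps$. Let $\theta=1/s$, and
let $S$ be the maximizer. It is nonempty because $u>0$, so
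$z=p(S)\in[\eps/m,9nm]$.

Let $M$ be given by the Bidding Rule, and let $\kappa$ be $c/z-M$ rounded up to
a multiple of $\zeta$. Then
\begin{equation}\label{eq:cost}
 (M+\kappa)\,p(S)\le c+\zeta z\le c+\eps\le4 .
\end{equation}
In particular $M\le4m/\eps$. This establishes properties (a) and (b).

\subsection{Updating the prices}

Start from $p_j^1=\eps/m$ for all $j\in\cI'$. In round $t$, the agents choose
their bids at prices $p^t$ as above, and we set
\[
 \ell_j^t=\sum_{i\in\cA'}\one[j\in S_i^t](M_i^t+\kappa_i^t),\qquad
 d_j^t=\ell_j^t-(1-2\eps),\qquad
 p_j^{t+1}=\max\Big\{\frac\eps m,\ p_j^t+\eta d_j^t\Big\}.
\]
Because each $\kappa_i^t$ is a multiple of $\zeta$, all numbers have polynomial
bit length. By \eqref{eq:cost}, $\ell_j^t\le4n/p_j^t\le L$. Hence
$-1\le d_j^t\le L$. A price of at least $8n$ does not increase, and no price
increases by more than $\eta L\le1$ in one round. So prices never exceed $9n$.

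Summing the inequalities $p_j^{t+1}\ge p_j^t+\eta d_j^t$ gives
$\frac1K\sum_td_j^t\le9n/(\eta K)\le\eps$. This is property (c).

For property (d), let $q_j^t=p_j^t-\eps/m$. Then $q_j^1=0$ and
\[
 (q_j^{t+1})^2\le(q_j^t+\eta d_j^t)^2\le(q_j^t)^2+2\eta q_j^td_j^t+\eta^2L^2 .
\]
Summing over $t$ gives $\frac1K\sum_tq_j^td_j^t\ge-\eta L^2/2\ge-\eps/m$. As
$d_j^t\ge-1$, it follows that $\frac1K\sum_tp_j^td_j^t\ge-2\eps/m$. Finally,
$\sum_jp_j^t\ell_j^t$ is the total cost of the bids in round $t$, which is at
most $(c+\eps)n$ by \eqref{eq:cost}. Summing over the items, we get
\[
 (1-2\eps)\cdot\frac1K\sum_tp^t(\cI')\le(c+\eps)n+2\eps\le(c+3\eps)n .
\]
Since $c\le3$ and $\eps\le1/100$, property (d) follows. \qed

\section{The rematching lemma}
\label{app:rematching}

\begin{proof}[Proof of Lemma~\ref{lem:rematching}]
We follow the alternating path argument of \cite{DLRV24}. Define
\[
 A_\pi=\{i:v_i(\pi(i))>\max\{W_i,\nu_i\}\},\qquad
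 A_\nu=\{i\notin A_\pi:\nu_i>W_i\}.
\]
The maximum on the right-hand side of the lemma equals $v_i(\pi(i))$ on $A_\pi$,
$\nu_i$ on $A_\nu$, and $W_i$ for all other agents.

Call $i'$ the \emph{successor} of $i$ if $i'\in A_\pi$ and $\pi(i')=\tau(i)$.
Each agent has at most one successor and is the successor of at most one agent.
No agent of $A_\nu$ is a successor. Following successors from the agents of
$A_\nu$ therefore produces disjoint finite chains.

Let $i_0,i_1,\ldots,i_r$ be such a chain, with $i_0\in A_\nu$. We obtain another
matching from $\tau$ by giving $i_0$ her best item in $\cI'$, and giving $i_s$
the item $\pi(i_s)=\tau(i_{s-1})$ for $1\le s\le r$. Since $\tau$ is optimal and
has positive value,
\[
 \prod_{s=0}^rv_{i_s}(\tau(i_s))\ge\nu_{i_0}\prod_{s=1}^rv_{i_s}(\pi(i_s)).
\]

Let $\rho$ agree with $\tau$ on the chains and with $\pi$ on the rest of
$A_\pi$. No item is used twice: if $\pi(i')=\tau(i)$ with $i'\in A_\pi$ and $i$
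on a chain, then $i'$ is on that chain as well. Extend $\rho$ arbitrarily to a
bijection. We bound $\max\{W_i,v_i(\rho(i))\}$ from below by $v_i(\rho(i))$ for
$i\in A_\pi\cup A_\nu$, and by $W_i$ for the other agents. Multiplying these
bounds and applying the inequality for each chain proves the lemma.
\end{proof}

\section{A variance bound for the logarithm}
\label{app:variance}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
By scaling we may assume $\nu=1$. Let $\mu=\E[X]\ge1$ and $s=\mu+1$. Taylor's
formula gives
\[
 \log x=\log s+\frac{x-s}s-(x-s)^2\int_0^1\frac{1-r}{(s+r(x-s))^2}\,dr .
\]
The integral is decreasing in $x$. For $x\ge1$ it is therefore at most its value
at $x=1$, which by the same formula is
\[
 A=\frac1{\mu^2}\Big(\log(1+\mu)-\frac\mu{1+\mu}\Big).
\]

Let $\psi(\mu)=\frac\mu{(1+\mu)^2}-\frac29$. This function is positive on
$[1,2)$ and negative on $(2,\infty)$. It is the derivative of
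$\log(1+\mu)-\frac\mu{1+\mu}-\frac29\mu$, whose maximum over $\mu\ge1$ is
therefore $\log3-\frac{10}9<0$. Hence $A\le\frac2{9\mu}$.

We have $\E[(X-s)^2]=\Var(X)+1\le w\mu+1$. Taking expectations in Taylor's
formula,
\[
 \log\mu-\E[\log X]\le
 \Big(\frac1{\mu+1}+\frac2{9\mu}-\log\Big(1+\frac1\mu\Big)\Big)+\frac29w .
\]
The expression in the large parentheses has derivative $\psi(\mu)/\mu^2$. So it
is maximized at $\mu=2$, where it equals $\frac49-\log\frac32<\frac1{25}$.
\end{proof}

\end{document}
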